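\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\newcommand{\F}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mn}{k(\!(\Gamma)\!)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title[Cuts of the Cayley tree and the Connes operator]
{Cuts of the Cayley tree and the Connes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lauve and Reutenauer
that a formal series over a free group is rational exactly when its Connes
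operator has finite rank. The proof cuts the Cayley tree at an edge and uses
only elementary linear algebra. We also recover rational expressions without
simplification and the criterion for Malcev--Neumann series.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field and $x$ a variable. By a theorem of Kronecker, a power series
$\sum_{n\ge0}c_nx^n$ is rational precisely when its Hankel matrix $(c_{i+j})$
has finite rank. A two-sided series $\sum_{n\in\Z}c_nx^n$ has two Hankel
matrices. To see both, write down the doubly infinite matrix $(c_{j-i})$, cut
the line $\Z$ between $0$ and $1$, and look at the two off-diagonal blocks. For
instance, both blocks have rank one for
\[
 \epsilon=\sum_{n\in\Z}x^n,
\]
which is a sum of two geometric series. This example also shows that two-sided
series need care. The square of $\epsilon$ is undefined, and with
$x^*=1+x+x^2+\dotsb$ we have
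\[
 \bigl(x^*(1-x)\bigr)\epsilon=\epsilon,\qquad x^*\bigl((1-x)\epsilon\bigr)=0 .
\]

Now replace $\Z$ by a finitely generated free group $\Gamma$, and the line by
its Cayley tree. Connes \cite[p.~342]{Con} conjectured an analog of Kronecker's
theorem for the reduced $C^*$-algebra of $\Gamma$, in terms of commutators with
an operator $\F$ attached to the tree. Duchamp and Reutenauer \cite{DR} proved
the conjecture and also treated Malcev--Neumann series. Further analytic
versions are due to Linnell \cite{Lin}, Miyagawa \cite{Miy} and Yin \cite{Yin}.
All of these results take place inside a ring. Lauve and Reutenauer
\cite[Th.~3.1]{LR} proved the criterion in the space $k^\Gamma$ of all formal
series, where multiplication is partial and not associative: \emph{the rational
series are exactly those $a$ for which $[\F,a]$ is of finite rank.}

Theirs is the only proof we know in this generality. It uses commutator
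identities for $ab$ and $a^*$, a lemma ensuring that the intermediate operator
products exist, and a limit argument based on the closedness of finite
dimensional subspaces of $k^\Gamma$. It then compares $[\F,a]$ with a Hankel
operator through two families of auxiliary maps, one of them only partially
defined, and concludes by Fliess' theorem on series over free monoids.

In this paper, we give a proof that needs none of these (Section
\ref{sec:rank}). We cut the tree at an edge and work, as above, with an
off-diagonal block of the matrix $\bigl(a(g^{-1}h)\bigr)$. The main point is
that \emph{a walk across the cut has a first crossing.} Hence the block of $a^*$
factors through the block of $a$, by sums that are finite by the very definition
of $a^*$. For the converse, the columns of the blocks give a finite graph whose
paths spell only reduced words, so a rational expression can be read off in the
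group itself. Section \ref{sec:appl} gives two applications.

Several ingredients are borrowed. The induction on rational expressions and the
passage to translates, including formula \eqref{eq:edge}, come from
\cite{DR,LR}. Splitting a walk at its first entrance into a set is a standard
device for Markov chains. For finite matrices, the fact that inversion preserves
the rank of an off-diagonal block is a case of the nullity theorem
\cite{Gus,SN}. Half-trees appear in \cite{PV}, and in the operator setting
\cite{Miy,Yin} also use one rank for each generator. The converse adapts the
automaton of translates of Sch\"utzenberger and Fliess (see
\cite[Ch.~1]{BR}) and the recursion of McNaughton and Yamada \cite{MY}.
No result from these sources is assumed in the proof of the main theorem.

\section{Rational Series, the Connes Operator, and Cuts}\label{sec:prelims}

\subsection{Rational series over the free group}

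Let $\Gamma$ be the free group on a finite set $X$. A \emph{letter} is an
element of $X\cup X^{-1}$. We regard elements of $\Gamma$ as reduced words, write
$|w|$ for the length, and call a product $uv$ \emph{reduced} if $|uv|=|u|+|v|$.

A \emph{series} is a function $a\colon\Gamma\to k$, written $\sum_w a(w)\,w$. The
series form the space $k^\Gamma$, and those of finite support form the group
algebra $k\Gamma$. The \emph{product} and the \emph{star} are given by
\[
 (ab)(w)=\sum_{uv=w}a(u)\,b(v),\qquad
 a^*(w)=\sum_{n\ge0}\ \sum_{u_1\dotsm u_n=w}a(u_1)\dotsm a(u_n).
\]
Each is \emph{defined} when, for every $w$, only finitely many of the displayed
terms are nonzero. As in \cite{LR}, the \emph{rational closure} of $k\Gamma$ is
the smallest subspace of $k^\Gamma$ that contains $k\Gamma$ and is closed under
products and stars whenever they are defined. Its elements are the
\emph{rational} series.

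\subsection{The Connes operator}

The Cayley tree has vertex set $\Gamma$ and an edge $\{u,ux\}$ for each
$u\in\Gamma$ and each letter $x$. Let $\mathcal E$ be the set of edges and
$\mathcal G=\Gamma\sqcup\mathcal E$. The group acts freely on $\mathcal G$ by
left multiplication, so $a\xi=\sum_w a(w)\,w\xi$ is an element of
$k^{\mathcal G}$ for each series $a$ and each $\xi\in\mathcal G$.

Let $\F$ exchange each edge with its endpoint farther from $1$, and send the
vertex $1$ to $0$. It acts on $k^{\mathcal G}$ term by term.

\begin{defi}
The \emph{Connes operator} of a series $a$ is the linear map
$[\F,a]\colon k\mathcal G\to k^{\mathcal G}$ that sends $\xi\in\mathcal G$ to
$\F(a\xi)-a(\F\xi)$.
\end{defi}

\subsection{Cuts}

For a letter $x$, let $C_x$ be the set of words that begin with $x$. It is one
of the two halves of the tree left when the edge $\{1,x\}$ is removed.

\begin{defi}
The \emph{cut rank} $\rk_x(a)\in\mathbb N\cup\{\infty\}$ is the rank of the
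matrix
\[
 H_x(a)=\bigl(a(g^{-1}h)\bigr)_{g\notin C_x,\ h\in C_x}.
\]
\end{defi}

As usual, the rank of an infinite matrix is the dimension of the span of its
columns, or equivalently the supremum of the ranks of its finite submatrices.

The columns of $H_x(a)$ have a familiar meaning. For $h\in\Gamma$, define the
\emph{translate}
\[
 a_h=\sum_{u\colon uh\text{ reduced}}a(uh)\,u .
\]
If $h\in C_x$, then $uh$ is reduced exactly when $u^{-1}\notin C_x$. So $a_h$ is
column $h$ of $H_x(a)$, with row $g$ renamed $u=g^{-1}$, and
\[
 \rk_x(a)=\dim V_x,\qquad\text{where }
 V_x=\operatorname{span}\{a_h\mid h\in C_x\}.
\]
Note that $ux$ is reduced for every $u$ in the support of an element of $V_x$.

\section{Rank Across a Cut}\label{sec:rank}

The equivalence of (a) and (b) below is the theorem of Lauve and Reutenauer.

\begin{theo}\label{th:main}
For a series $a\in k^\Gamma$, the following are equivalent:
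\begin{enumerate}
\item[(a)] $a$ is rational;
\item[(b)] the operator $[\F,a]$ has finite rank;
\item[(c)] $\rk_x(a)$ is finite for every letter $x$.
\end{enumerate}
\end{theo}

Section \ref{sec:image} shows that (b) is a restatement of (c). We then prove
the forward implication (a)$\Rightarrow$(c) in Section \ref{sec:forward} and the
reverse implication in Section \ref{sec:reverse}.

\subsection{The image of the Connes operator}\label{sec:image}

Let $\rho(a)$ be the rank of the restriction of $[\F,a]$ to $k\mathcal E$.

\begin{lemm}\label{th:image}
We have $\max_x\rk_x(a)\le\rho(a)\le\sum_x\rk_x(a)$. Moreover, $[\F,a]$ has
finite rank if and only if $\rho(a)$ is finite. Hence \textup{(b)} and
\textup{(c)} are equivalent.
\end{lemm}

\begin{proof}
The edges are the pairs $e=\{h^{-1},h^{-1}x\}$ with $x$ a letter and $h\in C_x$.
For such an edge $\F e=h^{-1}$, so
\[
 ae=\sum_u a(uh)\,\{u,ux\},\qquad a(\F e)=\sum_u a(uh)\,u .
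\]
Now $\F\{u,ux\}$ is $ux$ if this product is reduced, and is $u$ otherwise.
Therefore
\begin{equation}\label{eq:edge}
 [\F,a]\,e=a_h\,(x-1),
\end{equation}
and the image of $k\mathcal E$ is $\sum_xV_x\,(x-1)$. Multiplication by $x-1$ is
injective on $V_x$, since a shortest word in the support of a nonzero $f\in V_x$
does not occur in $fx$. This gives both inequalities.

Finally, each vertex other than $1$ is $\F e$ for an edge $e$. As $\F^2$ is the
identity on $k^{\mathcal E}$, we have $[\F,a]\,\F e=-\F\,[\F,a]\,e$. So the rank
of $[\F,a]$ is at most $2\rho(a)+1$.
\end{proof}

\subsection{Cut ranks of rational series}\label{sec:forward}

\begin{lemm}\label{th:cut}
For every letter $x$, and whenever the left-hand sides are defined,
\[
 \rk_x(a+b),\ \rk_x(ab)\ \le\ \rk_x(a)+\rk_x(b),\qquad \rk_x(a^*)\le\rk_x(a).
\]
\end{lemm}

\begin{proof}
Suppose that four matrices satisfy
\begin{equation}\label{eq:LMR}
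 N(g,h)=\sum_{s,t}L(g,s)\,M(s,t)\,R(t,h),
\end{equation}
each sum having finitely many nonzero terms. A finite submatrix of $N$ involves
only finitely many $s$ and $t$, so it is a product of finite submatrices of $L$,
$M$ and $R$. Hence $\rk N\le\rk M$.

The inequality for $a+b$ is clear. Write $C=C_x$, and let $g\notin C$ and
$h\in C$. Then
\[
 (ab)(g^{-1}h)=\sum_{t\in C}a(g^{-1}t)\,b(t^{-1}h)
              +\sum_{s\notin C}a(g^{-1}s)\,b(s^{-1}h).
\]
The two sums have the form \eqref{eq:LMR}, with $M=H_x(a)$ and $M=H_x(b)$
respectively, and with $L$ or $R$ an identity matrix. This gives the inequality
for $ab$.

Call a sequence $g_0,\dotsc,g_n$ in $\Gamma$, with $n\ge0$, a \emph{walk} if its
\emph{weight} $\prod_{i=1}^n a(g_{i-1}^{-1}g_i)$ is nonzero. Since $a^*$ is
defined, there are finitely many walks from any $v$ to any $w$, and their total
weight is $a^*(v^{-1}w)$. Let $L(g,s)$ be the total weight of the walks from $g$
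to $s$ that avoid $C$. Splitting each walk from $g$ to $h$ at its first step
$s\to t$ into $C$ gives
\[
 a^*(g^{-1}h)=\sum_{s\notin C,\ t\in C}L(g,s)\,a(s^{-1}t)\,a^*(t^{-1}h).
\]
Each nonzero term accounts for at least one of these finitely many walks. So
this is again \eqref{eq:LMR}, with $M=H_x(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main} (Forward Implication)]
For $g\notin C_x$ and $h\in C_x$, the product $g^{-1}h$ is reduced. It is never
$1$, and it is a letter only when $g=1$ and $h=x$. Thus $\rk_x(x)=1$, while
$\rk_x$ vanishes on scalars and on the other letters. Every rational series is
built from scalars and letters by finitely many sums, products and stars, so its
cut ranks are finite by Lemma \ref{th:cut}.
\end{proof}

\subsection{Series with finite cut ranks}\label{sec:reverse}

\begin{proof}[Proof of Theorem \ref{th:main} (Reverse Implication)]
Sorting the terms of $a_h$ by their last letter gives
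\begin{equation}\label{eq:last}
 a_h=a(h)+\sum_{x\colon xh\text{ reduced}}a_{xh}\,x ,
\end{equation}
and here $a_{xh}\in V_x$. Since $a=a_1$, it suffices to show that each $V_x$
consists of rational series. By (c), there is a finite set
$Q\subseteq\Gamma\setminus\{1\}$ such that, for every letter $x$, the $a_p$ with
$p\in Q\cap C_x$ span $V_x$. We show that $a_q$ is rational for $q\in Q$.
\smallskip

\emph{(i) A graph without cancellation.}
Let $x_p$ be the first letter of $p$. By \eqref{eq:last} there are scalars
$c_{pq}$ such that
\begin{equation}\label{eq:system}
 a_q=a(q)+\sum_{p\in Q}c_{pq}\,a_p\,x_p\quad(q\in Q),
 \qquad c_{pq}=0\ \text{ if }x_px_q=1 .
\end{equation}
Whenever $c_{pq}\ne0$, draw an arrow $p\to q$ with label $c_{pq}x_p$. Label each
path by the product of the labels of its arrows. A path from $p$ with $n\ge1$
arrows then spells a \emph{reduced} word of length $n$ beginning with $x_p$.
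In particular, the labels of any set of paths can be summed. For
$T\subseteq Q$, let $s^T_{pq}$ be the sum of the labels of the nonempty paths
from $p$ to $q$ whose intermediate vertices all lie in $T$.

Substitute \eqref{eq:system} into itself repeatedly. For each $n\ge1$, this
writes $a_q$ as a sum over the paths ending at $q$ with at most $n$ arrows. A
path from $p$ with label $\lambda$ contributes $a(p)\lambda$ if it has fewer than
$n$ arrows, and $a_p\lambda$ if it has exactly $n$. The latter terms involve only
words of length at least $n$, because $a_p\in V_{x_p}$. As $n$ is arbitrary,
\[
 a_q=a(q)+\sum_{p\in Q}a(p)\,s^Q_{pq}.
\]

\emph{(ii) Path sums are rational.}
We induct on $|T|$. The series $s^{\varnothing}_{pq}=c_{pq}x_p$ lies in
$k\Gamma$. For $t\notin T$, splitting a path at its intermediate visits to $t$
gives
\[
 s^{T\cup\{t\}}_{pq}=s^T_{pq}+s^T_{pt}\,\bigl(s^T_{tt}\bigr)^*\,s^T_{tq}.
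\]
The star and the products here are defined. Indeed, the words spelled by
consecutive paths multiply without cancellation, and a word has only finitely
many reduced factorizations into nonempty words. Hence every $s^Q_{pq}$ is
rational, and so is every $a_q$.
\end{proof}

\begin{rema}
It matters in step (ii) that all paths spell reduced words. An arbitrary
rational expression over the free monoid on the letters may contain a term such
as $(xx^{-1})^*$, which is undefined in $k^\Gamma$. Spanning each $V_x$
separately prevents this.
\end{rema}

\section{Applications to Expressions and to $\mn$}\label{sec:appl}

\subsection{Rational expressions}

A \emph{rational expression} is a formula built from scalars and letters by sums
and by defined products and stars. Following \cite[\S4.1]{LR}, it is
\emph{without simplification} if words multiply without cancellation in each of
its products and stars. Part (i) below is the existence statement in
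\cite[Th.~4.2]{LR}. We do not consider effectiveness.

\begin{coro}\label{th:expr}
Let $a$ be a rational series.
\begin{enumerate}
\item[(i)] It has a rational expression without simplification.
\item[(ii)] In any rational expression for $a$, each letter $x$ occurs at least
$\rk_x(a)$ times. The total number of letters is thus at least $\rho(a)$.
\end{enumerate}
\end{coro}

\begin{proof}
The expression built in Section \ref{sec:reverse} is without simplification.
Part (ii) follows from the induction in Section \ref{sec:forward} and
Lemma \ref{th:image}.
\end{proof}

\begin{exam}
For $a=x^*x^*$ we have $a_{x^n}=a+n\,x^*$. Hence $\rk_x(a)=\rho(a)=2$, and both
bounds in (ii) are attained.
\end{exam}

\subsection{Malcev--Neumann series}

Choose a total order on $\Gamma$ that is invariant under left and right
multiplication, and let $K=\mn$ be the set of series with well-ordered support.
We use the theorem of Malcev and Neumann \cite[Ch.~13.2]{Pas} in the following
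form. Products of elements of $K$ are defined and make $K$ a skew field. If
$b\in K$ is supported on elements greater than $1$, then $b^*$ is defined, lies
in $K$, and is the inverse of $1-b$.

Let $D$ be the smallest skew subfield of $K$ containing $k\Gamma$. The next
result is \cite[Th.~12]{DR}, in the form given in \cite[Th.~2.6]{LR}. The tensor
argument for its second half is adapted from Yin \cite[\S\S2.2, 3]{Yin}.

\begin{coro}
A series $a\in K$ lies in $D$ if and only if $[\F,a]$ has finite rank.
\end{coro}

\begin{proof}
Let $a\in K$ be nonzero with least term $cw$, and put $b=1-c^{-1}w^{-1}a$. Then
$a^{-1}=c^{-1}b^*w^{-1}$. So the rational series in $K$ form a skew subfield,
which must contain $D$. By Theorem \ref{th:main}, the elements of $D$ have
Connes operators of finite rank.

Conversely, suppose that $a\in K$ and that $[\F,a]$ has finite rank. For each
letter $x$, choose a finite basis $(l_{x,i})_i$ of $V_x$ consisting of
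translates. Define series $r_{x,i}$ supported on $C_x$ by
$a_h=\sum_i r_{x,i}(h)\,l_{x,i}$ for $h\in C_x$. The $l_{x,i}$ lie in $K$, since
$\supp a_h\subseteq(\supp a)h^{-1}$. The elements of $V_x$ are determined by
their coefficients on some finite set $U$. Hence
$\supp r_{x,i}\subseteq U^{-1}\supp a$, and the $r_{x,i}$ lie in $K$ too.

View $K\otimes_kK$ as a subspace of $k^{\Gamma\times\Gamma}$. Then
\[
 a\otimes1-1\otimes a=\sum_{x,i}l_{x,i}\,x\otimes x^{-1}r_{x,i}
                      -\sum_{x,i}l_{x,i}\otimes r_{x,i}.
\]
Indeed, the coefficient of $(u,v)$ in the first sum is $a(uv)$ when $uv$ is
reduced and $u\ne1$, and is zero otherwise. The same holds for the second sum
with the condition $v\ne1$ in place of $u\ne1$.

Choose a right $D$-linear projection $\phi\colon K\to D$, and apply the map
$f\otimes f'\mapsto\phi(f)f'$ to this identity. The two sums have the same image
because every letter lies in $D$. We are left with $\phi(a)-a=0$, so $a\in D$.
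\end{proof}

\end{document}
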